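\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\dd}{\partial}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{CompTh}{Compatibility Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of the Compatibility Theorem]{Bi-Hamiltonian structures
  of KdV type\\ and cyclic Frobenius algebras:\\ a short proof of the
  Compatibility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Lorenzoni and Vitolo that describes
  the first-order localizable Hamiltonian operators compatible with a constant
  second-order operator. The linear conditions of the theorem, except the
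  cyclic one, are found by testing the Schouten bracket on a locally constant
  covector. Under these conditions the whole bracket is a single integral,
  whose integrand is the cyclic Frobenius expression. No reduction to normal
  form is needed.
\end{abstract}

\maketitle

\section{Introduction}

Olver and Rosenau \cite{OR} noticed that a number of integrable equations are
governed by three mutually compatible Hamiltonian operators, two of order one
and one of higher order. The model is the trio
\[
  \dd_x,\qquad 2u\dd_x+u_x,\qquad \dd_x^3,
\]
which contains both Magri's pair for the KdV equation \cite{Magri} and the
Camassa--Holm pair. Pairs built from such trios are called \emph{bi-Hamiltonian
  structures of KdV type} \cite{LSV}. To classify them, one first has to know
which first-order operators are compatible with a given operator of higher
order.

Lorenzoni and Vitolo \cite{LV} answered this question for
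\begin{equation}\label{R}
  R^{ij}=\eta^{ij}\dd_x^2,
\end{equation}
where $\eta$ is a constant non-degenerate skew-symmetric matrix, and for
first-order Hamiltonian operators of localizable shape
\begin{equation}\label{P}
  P^{ij}=g^{ij}\dd_x+\Gamma^{ij}_ku^k_x
  +w^i_ku^k_x\dd_x^{-1}u^j_x+u^i_x\dd_x^{-1}w^j_ku^k_x,
\end{equation}
where $g$, $\Gamma$, $w$ are functions of $u=(u^1,\dots,u^n)$ and
$\det g\neq0$. Their answer involves a notion due to Buchstaber and Mikhailov,
which we use without requiring a unity.

\begin{definition}[\cite{BM}]
  An associative algebra with product $\circ$ and a skew-symmetric bilinear
  form $\eta$ is a \emph{cyclic Frobenius algebra} if, for all $A$, $B$, $C$,
  \begin{equation}\label{cyclic}
    \eta(A\circ B,C)+\eta(B\circ C,A)+\eta(C\circ A,B)=0.
  \end{equation}
\end{definition}

For covectors we set $(A\circ B)_k=\Gamma^{ij}_kA_iB_j$,
$(Aw)_k=A_iw^i_k$ and $\eta(A,B)=\eta^{ij}A_iB_j$.

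\begin{CompTh}[\cite{LV}]
  The Hamiltonian operators \eqref{P} and \eqref{R} are compatible exactly when
  \begin{itemize}
  \item the matrix $w$ is constant and $\eta(Aw,B)=\eta(A,Bw)$;
  \item there are constants $b^{ij}_k$ such that
    \begin{equation}\label{affine}
      \Gamma^{ij}_k=b^{ij}_k-w^i_ku^j-\delta^i_kw^j_su^s;
    \end{equation}
  \item $\circ$ and $\eta$ make each cotangent space a cyclic Frobenius
    algebra, in which
    \begin{equation}\label{invariance}
      \eta(A\circ B,C)=\eta(A,C\circ B).
    \end{equation}
  \end{itemize}
\end{CompTh}

Below we prove the version in components, \cite[Theorem 3.1]{LV}, as
Theorem~\ref{main}. The version above is then Corollary~\ref{algebra}.

The proof in \cite{LV} brings the Schouten bracket $[P,R]$ to normal form by
the algorithm of \cite{CLV}, and then analyses ten local and four non-local
coefficients. Lorenzoni, Opanasenko and Vitolo have since treated arbitrary
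Ferapontov tails, together with operators in Doyle--Pot\"emin form of order
three \cite{LOV1} and of order two \cite{LOV2}. Theorem A of \cite{LOV2} is
more general than the result considered here. It also rests on a direct
computation of the non-local and local parts of the bracket
\cite[Section 4.2]{LOV2}.

Our proof avoids that computation. We write $Pq=gq_x+V_qu_x$, so that a single
matrix $V_q$ carries both the Christoffel symbols and the tail, and we make two
observations.
\begin{enumerate}
\item On an interval where $q$ is constant, the flow $u_t=V_qu_x$ has to
  preserve $R$. This forces $V_q$ to be constant and $V_q\eta$ to be
  skew-symmetric, which gives the first two items of the theorem and
  \eqref{invariance}.
\item Under these conditions $\dd_xV_q$ is the matrix of right multiplication
  by $q_x$, and integration by parts gives
  \[
    [P,R](p,q,r)=\int\bigl(\eta(p_x\circ q_x,r_x)+\text{cyclic}\bigr)\,dx.
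  \]
\end{enumerate}

The first observation localizes a classical fact underlying Magri's recursion
\cite{Magri}: a Casimir of one bracket of a pencil generates, through the other
bracket, a flow preserving the first. That non-local tails define
structure-preserving flows is familiar from \cite{MN,Ser}. In
\cite{LOV1,LOV2} it emerges from the computation that $P$ is built from systems
of conservation laws that are Hamiltonian for $R$; for second-order $R$ these
systems were described in \cite{VV}. For local $P$ with constant
$\Gamma^{ij}_k$, the identities \eqref{cyclic} and \eqref{invariance} are the
cocycle conditions of Strachan and Szablikowski \cite{SS}. What is new here is
the derivation of the theorem from the two observations. The only result that
we quote is Ferapontov's characterization of the Hamiltonian property of $P$,
which is also the starting point of \cite{LV}.

Section~\ref{sec:prelim} recalls this characterization and the definition of
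the bracket. Section~\ref{sec:proof} contains the proofs.

\section{Hamiltonian operators and the Schouten bracket}
\label{sec:prelim}

The dependent variables range over a connected open set
$M\subset\mathbb{R}^n$, and $\dd_k=\dd/\dd u^k$. (Holomorphic coefficients on
$M\subset\mathbb{C}^n$ require no change in the arguments.) By Ferapontov's
theorem \cite{F91,F95}, the operator \eqref{P} is Hamiltonian if and only if
\begin{gather}
  g^{ij}=g^{ji},\qquad \dd_kg^{ij}=\Gamma^{ij}_k+\Gamma^{ji}_k,
  \label{skew}\\
  g^{is}\Gamma^{jk}_s=g^{js}\Gamma^{ik}_s,\qquad g^{is}w^j_s=g^{js}w^i_s,
  \label{symm}
\end{gather}
the Codazzi equation $\nabla_iw^j_k=\nabla_kw^j_i$ holds for the Levi-Civita
connection of $g$, and the Gauss equation holds. We write the latter as in
\cite[(2.2)]{LOV2}:
\begin{multline}\label{gauss}
  g^{is}\bigl(\dd_l\Gamma^{jk}_s-\dd_s\Gamma^{jk}_l\bigr)
  +\Gamma^{ij}_s\Gamma^{sk}_l-\Gamma^{ik}_s\Gamma^{sj}_l\\
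  =g^{is}\bigl(w^j_l\delta^k_s+\delta^j_lw^k_s
  -w^j_s\delta^k_l-\delta^j_sw^k_l\bigr).
\end{multline}
The conditions \eqref{skew} say that $P$ is skew-adjoint.

We evaluate the operators along smooth curves $u\colon\mathbb{R}\to M$, on
\emph{test covectors} $p,q,r$, that is, compactly supported smooth functions of
$x$ that do not depend on $u$. A prime denotes the $x$-derivative, a dot the
pairing of a covector with a vector, and
$\langle p,X\rangle=\int p\cdot X\,dx$. As in \cite{CLV,LOV2},
\[
  \dd_x^{-1}f(x)=\frac12\int\operatorname{sgn}(x-y)f(y)\,dy .
\]
On compactly supported functions this operator is skew-adjoint, and
$\dd_x^{-1}(f')=(\dd_x^{-1}f)'=f$.

For a compactly supported vector function $X(x)$, let $D_X$ be the derivative
along the variation $u+\epsilon X$ at $\epsilon=0$. Since $R$ has constant
coefficients, the Schouten bracket is
\begin{equation}\label{bracket}
  [P,R](p,q,r)=D_{Rr}\langle p,Pq\rangle+D_{Rp}\langle q,Pr\rangle
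  +D_{Rq}\langle r,Pp\rangle .
\end{equation}
This is the distribution used in \cite{LV}, integrated against
$p_i(x)q_j(y)r_k(z)$. Compatibility means that \eqref{bracket} vanishes for all
$u$, $p$, $q$, $r$.

Finally, for a covector $B$ let $\Gamma(B)$ be the matrix with entries
$\Gamma(B)^i_k=\Gamma^{ij}_kB_j$, so that $A\circ B=A\,\Gamma(B)$. Then
\eqref{P} reads
\begin{equation}\label{V}
  Pq=gq'+V_qu',\qquad
  V_q=\Gamma(q)+\dd_x^{-1}(q\cdot u')\,w+\dd_x^{-1}(q\cdot wu')\Id .
\end{equation}

\section{Conditions of compatibility}
\label{sec:proof}

\begin{theorem}\label{main}
  The Hamiltonian operators \eqref{P} and \eqref{R} are compatible exactly when
  $w$ is constant and
  \begin{gather}
    w^i_l\eta^{lk}+w^k_l\eta^{li}=0,\label{c1}\\
    \Gamma^{ij}_l\eta^{lk}+\Gamma^{kj}_l\eta^{li}=0,\label{c2}\\
    \dd_s\Gamma^{ij}_k=-\delta^j_sw^i_k-w^j_s\delta^i_k,\label{c3}\\
    \Gamma^{ij}_l\eta^{lk}+\Gamma^{jk}_l\eta^{li}+\Gamma^{ki}_l\eta^{lj}=0,
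    \label{c4}\\
    \Gamma^{ij}_s\Gamma^{sk}_l=\Gamma^{ik}_s\Gamma^{sj}_l.\label{c5}
  \end{gather}
\end{theorem}

\begin{proof}
  Conditions \eqref{c1} and \eqref{c2} say that the matrices $w\eta$ and
  $\Gamma(B)\eta$ are skew-symmetric. When $w$ is constant, \eqref{c3} says
  that
  \[
    b(B):=\Gamma(B)+(B\cdot u)\,w+(B\cdot wu)\Id
  \]
  does not depend on $u$. Moreover, for any constant $w$, integration by parts
  in \eqref{V} gives
  \begin{equation}\label{Vb}
    V_q=b(q)-\dd_x^{-1}(q'\cdot u)\,w-\dd_x^{-1}(q'\cdot wu)\Id .
  \end{equation}

  \medskip\noindent\emph{Step 1. If $[P,R]=0$, then $w$ is constant and
    \eqref{c1}--\eqref{c3} hold.}

  Fix a point $u_0\in M$ and a vector $v\ne0$, and take a curve with
  $u(x)=u_0+x^3v$ near $x=0$. Let $q$ be constant on an open interval $I\ni0$.
  Suppose that $V_q=V(u)$ on $I$ for some matrix function $V$ on $M$, and that
  this remains true, with the same $V$, under variations of $u$ supported in
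  $I$. We claim that
  \begin{equation}\label{claim}
    V(u_0)\eta\ \text{ is skew-symmetric},\qquad v^s\dd_sV(u_0)=0 .
  \end{equation}

  Take $p$ and $r$ supported in $I$. The last term of \eqref{bracket} is zero,
  because $\langle r,Pp\rangle$ depends only on $u|_I$ and $Rq=0$ on $I$. Since
  $P$ is skew-adjoint, we are left with
  \[
    \langle p,D_{Rr}(Pq)\rangle=\langle r,D_{Rp}(Pq)\rangle .
  \]
  On $I$ we have $Pq=V(u)u'$, so $D_{Rr}(Pq)=\Omega r'''+Kr''$, where
  $\Omega=V(u)\eta$ and $K^{ij}=(\dd_lV^i_k)u^k_x\eta^{lj}$. Thus the operator
  $\Omega\dd_x^3+K\dd_x^2$ is self-adjoint on $I$:
  \[
    \Omega\dd_x^3+K\dd_x^2=-\dd_x^3\circ\Omega^T+\dd_x^2\circ K^T .
  \]
  The terms of order $3$, $1$ and $0$ give, in turn,
  \[
    \Omega^T=-\Omega,\qquad 3\Omega''+2(K^T)'=0,\qquad \Omega'''+(K^T)''=0 .
  \]
  The last two equations imply $\Omega'''=0$. As
  $\Omega'''(0)=6v^s\dd_sV(u_0)\eta$ and $\eta$ is invertible, \eqref{claim}
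  follows.

  We apply \eqref{claim} twice. First, let $q$ be supported to the left of $I$,
  with $\int q\cdot u'\,dx\neq0$. This is possible for small $I$, since
  $u'\neq0$ just to the left of $0$. On $I$ the two primitives in \eqref{V} are
  constants, unaffected by variations supported in $I$, and the first one is
  non-zero. So $V=\alpha w+\beta\Id$ with constants $\alpha\ne0$ and $\beta$.
  Since $u_0$ and $v$ are arbitrary, \eqref{claim} shows that $w$ is constant
  and $w\eta$ is skew-symmetric.

  Next, let $q$ be equal on $I$ to an arbitrary constant covector $B$. Now
  \eqref{Vb} applies. Since $q'=0$ on $I$, its two primitives are again
  constant on $I$ and unaffected by variations supported in $I$. So $V$ is
  $b(B)$ plus a constant combination of $w$ and $\Id$. By \eqref{claim}, $b(B)$
  is constant and $b(B)\eta$ is skew-symmetric. Hence $\Gamma(B)\eta$ is
  skew-symmetric too.

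  \medskip\noindent\emph{Step 2. If $w$ is constant and \eqref{c1}--\eqref{c3}
    hold, then $[P,R]=0$ is equivalent to \eqref{c4}.}

  Now $b$ is constant, so differentiating \eqref{Vb} gives
  \begin{equation}\label{dV}
    (V_q)'=\Gamma(q'),\qquad
    D_XV_q=-\dd_x^{-1}(q'\cdot X)\,w-\dd_x^{-1}(q'\cdot wX)\Id .
  \end{equation}
  The variation of $\langle p,Pq\rangle=\langle p,gq'+V_qu'\rangle$ is the sum
  of three terms:
  \begin{align*}
    \langle p,(D_Xg)q'\rangle
    &=\langle p,\Gamma(q')X\rangle+\langle q',\Gamma(p)X\rangle,\\
    \langle p,V_qX'\rangle
    &=-\langle p,\Gamma(q')X\rangle-\langle p',V_qX\rangle,\\
    \langle p,(D_XV_q)u'\rangle
    &=\langle q',V_pX\rangle-\langle q',\Gamma(p)X\rangle .
  \end{align*}
  The first line is \eqref{skew}. The second is an integration by parts, using
  \eqref{dV}. For the third, insert \eqref{dV} and move $\dd_x^{-1}$ onto the
  factors $p\cdot wu'$ and $p\cdot u'$; this produces the two primitives in the
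  definition \eqref{V} of $V_p$. Adding up,
  \[
    D_X\langle p,Pq\rangle=\langle q',V_pX\rangle-\langle p',V_qX\rangle .
  \]

  Put $X=Rr=\eta r''$ and sum over the cyclic permutations of $(p,q,r)$,
  collecting the terms that contain $V_q$. The matrix $V_q\eta$ is
  skew-symmetric by \eqref{V}, \eqref{c1} and \eqref{c2}. Therefore
  \begin{align*}
    [P,R](p,q,r)
    &=\sum_{\mathrm{cyc}}\bigl(\langle r',V_q\eta p''\rangle
      -\langle p',V_q\eta r''\rangle\bigr)\\
    &=-\sum_{\mathrm{cyc}}\bigl(\langle p'',V_q\eta r'\rangle
      +\langle p',V_q\eta r''\rangle\bigr)
      =\sum_{\mathrm{cyc}}\langle p',(V_q)'\eta r'\rangle .
  \end{align*}
  Since $(V_q)'=\Gamma(q')$, this is
  \begin{equation}\label{formula}
    [P,R](p,q,r)=\int\bigl(\Gamma^{ij}_l\eta^{lk}+\Gamma^{jk}_l\eta^{li}
    +\Gamma^{ki}_l\eta^{lj}\bigr)\,p'_i\,q'_j\,r'_k\,dx .
  \end{equation}
  So \eqref{c4} implies $[P,R]=0$. For the converse, take $u$ constant and
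  $(p,q,r)=(fA,fB,fC)$, with constant covectors $A,B,C$ and a compactly
  supported function $f$ such that $\int(f')^3dx\neq0$.

  \medskip\noindent\emph{Step 3. Condition \eqref{c5} follows from \eqref{c3}.}

  By \eqref{c3},
  \[
    \dd_l\Gamma^{jk}_s-\dd_s\Gamma^{jk}_l
    =w^j_l\delta^k_s+\delta^j_lw^k_s-w^j_s\delta^k_l-\delta^j_sw^k_l,
  \]
  so the Gauss equation \eqref{gauss} reduces to \eqref{c5}.

  \medskip
  Steps 1--3 show that the conditions are necessary, and Step 2 shows that they
  are sufficient.
\end{proof}

Condition \eqref{c5} is the identity $(A\circ B)\circ C=(A\circ C)\circ B$,
whereas a cyclic Frobenius algebra has to be associative. To pass to the
algebraic form of the theorem we therefore need one more argument. Its first
half is the left-symmetry of Balinskii and Novikov \cite{BN}, which survives in
the presence of the tail.

\begin{corollary}\label{algebra}
  If $P$ and $R$ are compatible, then $\circ$ is associative. Consequently, the
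  Compatibility Theorem holds in the form given in the Introduction.
\end{corollary}

\begin{proof}
  Conditions \eqref{c1}--\eqref{c4} are, respectively, the $\eta$-symmetry of
  $w$, \eqref{invariance}, \eqref{affine} and \eqref{cyclic}. By Step 2 these
  conditions, with $w$ constant, suffice for compatibility. So it only remains
  to prove that compatibility makes the associator
  $a(A,B,C)=(A\circ B)\circ C-A\circ(B\circ C)$ vanish.

  By \eqref{skew} and \eqref{c3},
  \[
    \dd_l\bigl(g^{is}\Gamma^{jk}_s\bigr)
    =(\Gamma^{is}_l+\Gamma^{si}_l)\Gamma^{jk}_s
    -\delta^k_l\,g^{is}w^j_s-w^k_l\,g^{ij}.
  \]
  The left-hand side and the last two terms are symmetric in $i,j$, by
  \eqref{skew} and \eqref{symm}. Hence $A\circ(B\circ C)+(B\circ C)\circ A$ is
  symmetric in $A,B$. Since $(B\circ C)\circ A=(B\circ A)\circ C$, the
  associator is symmetric in $A,B$ as well. It is thus enough to show that
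  $a(A,A,C)=0$.

  Apply \eqref{cyclic} to $A$, $A\circ C$ and an arbitrary covector $E$:
  \[
    \eta(A\circ(A\circ C),E)+\eta((A\circ C)\circ E,A)
    +\eta(E\circ A,A\circ C)=0 .
  \]
  The middle term is symmetric in $C,E$ by \eqref{c5}. By \eqref{invariance} it
  equals $\eta(A\circ C,A\circ E)$, which is skew-symmetric in $C,E$. So it
  vanishes. By \eqref{invariance} and \eqref{c5}, the last term is
  $-\eta((A\circ A)\circ C,E)$. Thus $\eta(a(A,A,C),E)=0$ for every $E$, and
  $a(A,A,C)=0$.
\end{proof}

\begin{remark}
  Steps 1 and 2 use only the skew-adjointness of $P$. They therefore
  characterize $[P,R]=0$ for every skew-adjoint operator of the form \eqref{P},
  even if it is not Hamiltonian or $g$ is degenerate.
\end{remark}

\begin{remark}
  Two misprints in the arXiv version of \cite{LV} should be kept in mind when
  comparing formulas. Its Introduction has $w^j_ku^i$ where \eqref{affine} has
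  $w^i_ku^j$; our formula is the one stated and proved in Section 3 of that
  paper. Also, its expression for the curvature in terms of $\Gamma^{ij}_k$
  needs an overall change of sign to agree with \eqref{gauss}.
\end{remark}

\end{document}
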